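\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}

\title{\Large\bf A short proof of the integral formula for parameter sensitivities of stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Rathinam and Khammash expressed the parameter sensitivity of a stochastic reaction network as an integral along the paths of the unperturbed process. Their proof rests on an earlier formula, which is obtained from a limit of coupled processes. We give a short, self-contained proof that allows unbounded propensities and polynomially growing outputs. The candidate first-order expansion solves the perturbed backward equation up to a small residual. Adding or subtracting a small Lyapunov function turns it into an upper or a lower bound for the perturbed expectation. No coupling is used, and continuity in the parameter need not be proved first. The argument gives differentiability, the formula and a remainder bound in one step.
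\end{abstract}

\section{Introduction}

Reaction networks with small molecular populations are commonly modeled as continuous-time Markov chains on $\N_0^d$. When the reaction rates depend on a parameter $\theta$, so does the chain $(X_\theta(t))_{t\ge0}$. The response of an output $f$ at time $T$ to this parameter is measured by the sensitivity
\begin{equation}\label{sens}
S_\theta(f,T)=\frac{\partial}{\partial\theta}\E\big(f(X_\theta(T))\big).
\end{equation}

The main theorem of Gupta, Rathinam and Khammash \cite[Section 3.2]{GRK} writes \eqref{sens} as the expectation of a time integral along $X_\theta$. Their estimators $\tau$IPA and eIPA are built on this formula, as is their bound on the tau-leap bias. It is also used for second-order sensitivities in \cite{BGK2}. The formula is easy to guess. The difficulty is to show that the derivative exists and has the guessed value when both the rates and $f$ are unbounded.

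Our aim is to reduce this difficulty to a single inequality. Let $u$ be the expected output at $\theta$, and let $s$ be the integral that is claimed to be its derivative. We show that, for a Lyapunov function $W$ and some $\varepsilon=o(h)$, the expected output at $\theta+h$ lies between
\[
u+hs-\varepsilon W\qquad\text{and}\qquad u+hs+\varepsilon W .
\]
The tools are Dynkin's formula for finite chains, Fatou's lemma and conditioning on the first reaction. No result of \cite{GRK} or \cite{GK} is used.

Section \ref{sec:prelim} fixes the model and reviews the earlier arguments. Section \ref{sec:main} states the results, Section \ref{sec:ex} gives two examples, and Section \ref{sec:conc} concludes. All results of Section \ref{sec:main} are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The network has $d$ species and $K$ reactions, with stoichiometric vectors $\zeta_1,\dots,\zeta_K\in\Z^d$. Let $\Theta$ be a nondegenerate interval containing $\theta$. If $\theta$ is an endpoint, for instance a rate constant equal to $0$, derivatives are one-sided. For $\xi\in\Theta$, reaction $k$ moves the state from $x$ to $x+\zeta_k$ at rate $\lambda_k(x,\xi)\ge0$. This rate vanishes whenever $x+\zeta_k\notin\N_0^d$, and such terms are omitted from all sums. Let $X_\xi$ be the resulting jump process, and let $\E_x$ and $\P_x$ refer to the initial state $x$. Write
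\[
\Delta_{\zeta_k}g(x)=g(x+\zeta_k)-g(x),\qquad \Psi_\xi(x,f,t)=\E_x\big(f(X_\xi(t))\big).
\]
With $\partial\lambda_k(x)$ denoting the derivative of $\lambda_k(x,\cdot)$ at $\theta$, the generator and its derivative are
\[
\A_\xi g(x)=\sum_{k=1}^K\lambda_k(x,\xi)\Delta_{\zeta_k}g(x),\qquad
\B g(x)=\sum_{k=1}^K\partial\lambda_k(x)\Delta_{\zeta_k}g(x).
\]
These are finite sums, so they are defined for every function $g$.

Fix $T>0$ and put $w(x)=1+x_1+\dots+x_d$. A function $g$ on $\N_0^d$ or on $[0,T]\times\N_0^d$ has \emph{polynomial growth} if $|g|\le Cw^p$ for some constants $C$ and $p$. Sums, products and the operators $\Delta_{\zeta_k}$ preserve this property. Let $P$ be the set of reactions $k$ for which the coordinates of $\zeta_k$ have a positive sum.

\begin{condition}\label{cond}
There are constants $L,m\ge1$ and a function $\delta(h)\ge0$, tending to $0$ as $h\to0$, for which the following hold at every $x\in\N_0^d$.
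\begin{itemize}
\item[(A)] For all $k$ and all $\theta+h\in\Theta$,
\[
|\partial\lambda_k(x)|\le Lw(x)^m,\qquad
|\lambda_k(x,\theta+h)-\lambda_k(x,\theta)-h\,\partial\lambda_k(x)|\le|h|\,\delta(h)\,w(x)^m .
\]
\item[(B)] For all $\xi\in\Theta$, $\ \sum_{k\in P}\lambda_k(x,\xi)\le Lw(x)$.
\end{itemize}
\end{condition}

Only values near $\theta$ matter, so we shrink $\Theta$ until $|h|\le1$ and $\delta(h)\le1$ throughout.

The theorem in \cite{GRK} lists no hypotheses. Its proof invokes \cite[Theorem 2.3]{GK}, and so it inherits Conditions 2.1 and 2.2 of that paper. These ask that $\lambda_k(x,\cdot)$ be $C^2$ near $\theta$. They also ask for polynomial growth of $f$, of $\lambda_k(\cdot,\theta)$, of $\partial\lambda_k$, and of the second parameter derivative uniformly near $\theta$. By Taylor's theorem this implies (A) with $\delta(h)=O(|h|)$.

The linear bound (B) is also assumed in \cite{GK}, but is written there only for $\xi=\theta$. Some control of nearby parameter values is unavoidable, since otherwise the expectations being differentiated can be infinite (Section \ref{ex:explode}). We therefore state the theorem with (B) on all of $\Theta$. Proposition \ref{prop} then treats the bound at $\theta$ alone, and covers every case in which the formula remains true.

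\subsection{The coupling proof}

In \cite{GK} the processes $X_\theta$ and $X_{\theta+h}$ are joined by the split coupling of Anderson \cite{And}, and the difference quotient is analysed as $h\to0$. The limit contains a sum over the jump times of $X_\theta$, with exponentially weighted integrals as summands. In \cite{GRK} this sum is converted into a time integral by conditioning on each holding interval.

\subsection{Arguments based on the generator}

For finite chains or bounded rates, the formula is classical perturbation theory; see \cite{Phil,HLLP,DD}. Formally it follows by differentiating the backward equation in $\theta$, as explained in \cite{WBG,BGK1}. Wang, Blanchet and Glynn \cite{WBG} prove the analogue for jump diffusions with Lipschitz coefficients. They use continuous dependence of the solutions on the parameter, and assume regularity of the value functions.

The shortest standard route that we know starts from Duhamel's identity
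\begin{equation}\label{duhamel}
\Psi_{\theta+h}(x,f,T)-\Psi_\theta(x,f,T)=\int_0^T\E_x\Big((\A_{\theta+h}-\A_\theta)\Psi_\theta(X_{\theta+h}(t),f,T-t)\Big)dt .
\end{equation}
With unbounded rates it requires moment bounds and the backward equation, followed by three further steps. One must justify \eqref{duhamel} by uniform integrability. One must show that the law of $X_{\theta+h}(t)$ converges to that of $X_\theta(t)$. Finally, one must pass to the limit in an unbounded integrand.

\subsection{Rationale for using a comparison argument}

Those three steps can be dropped. The inequality that yields the moment bounds also yields the theorem, once it is applied to a function built from $u+hs$ instead of $u$. The term $hs$ cancels the first-order part of the residual. What remains is $o(h)$ in a weighted supremum norm, so the law of $X_{\theta+h}$ never has to be examined.

The ingredients are not new. Adding a corrector is the perturbed test function method of Kurtz \cite{Kurtz}, which Evans \cite{Evans} combined with comparison principles. Lemma \ref{lem:comp} is the usual Foster--Lyapunov argument \cite{MT}, and Lemma \ref{lem:back} is the usual derivation of the backward equation \cite[Section 2.8]{Norris}. Closest in spirit is the work of Rhee and Glynn \cite{RG}, who prove differentiability for discrete-time chains from Lyapunov bounds, under an absolute continuity assumption. Our contribution is the way these tools are combined for the formula of \cite{GRK}.

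\section{The sensitivity formula by comparison}\label{sec:main}

\subsection{Two elementary lemmas}

Let $b\ge0$ be an upper bound for the coordinate sums of the $\zeta_k$, and let $p\ge1$. For $k\notin P$ we have $\Delta_{\zeta_k}w^p\le0$. For $k\in P$ the mean value theorem gives $\Delta_{\zeta_k}w^p\le pb(1+b)^{p-1}w^{p-1}$. Hence (B) implies
\begin{equation}\label{lyap}
\A_\xi w^p\le c_pw^p\quad\text{for all }\xi\in\Theta,\qquad\text{where }c_p=Lpb(1+b)^{p-1}.
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Assume (B) and let $\xi\in\Theta$. Then $X_\xi$ does not explode. If $V:[0,T]\times\N_0^d\to\R$ is bounded below, is $C^1$ in $t$ and satisfies $\partial_tV\ge\A_\xi V$, then
\[
\E_x\big(V(0,X_\xi(t))\big)\le V(t,x)\qquad\text{for all }(t,x).
\]
In particular, the choice $V=e^{c_pt}w^p$ gives
\begin{equation}\label{moments}
\E_x\big(w(X_\xi(t))^p\big)\le e^{c_pt}w(x)^p .
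\end{equation}
\end{lemma}

\begin{lemma}[Backward equation]\label{lem:back}
Assume (B). Let $\phi(x)$ and $g(t,x)$ have polynomial growth, with $g$ continuous in $t$. Then
\[
v(t,x)=\E_x\Big(\phi(X_\theta(t))+\int_0^tg(t-r,X_\theta(r))\,dr\Big)
\]
has polynomial growth, is $C^1$ in $t$, and satisfies $\partial_tv=\A_\theta v+g$ and $v(0,\cdot)=\phi$.
\end{lemma}

\subsection{The integral formula}

\begin{theorem}\label{thm}
Assume Condition \ref{cond}, let $f$ have polynomial growth, and let $x_0\in\N_0^d$ be the initial state. Then $\xi\mapsto\Psi_\xi(x_0,f,T)$ is differentiable at $\theta$, with derivative
\begin{equation}\label{formula}
S_\theta(f,T)=\sum_{k=1}^K\E_{x_0}\Big(\int_0^T\partial\lambda_k(X_\theta(t))\,\Delta_{\zeta_k}\Psi_\theta(X_\theta(t),f,T-t)\,dt\Big).
\end{equation}
Moreover, there are constants $C'$ and $q$, independent of $h$ and $x_0$, such that
\begin{equation}\label{remainder}
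\big|\Psi_{\theta+h}(x_0,f,T)-\Psi_\theta(x_0,f,T)-hS_\theta(f,T)\big|\le C'|h|\big(\delta(h)+|h|\big)w(x_0)^q .
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{formula} is the theorem of \cite{GRK}. We need no second parameter derivative, and no growth bound on $\lambda_k(\cdot,\theta)$ for $k\notin P$. Under the smoothness assumed in \cite{GK}, the bound \eqref{remainder} also shows that the finite-difference bias is $O(|h|)$.
\end{remark}

\subsection{Linear growth at the nominal parameter only}

The next result is not needed for Theorem \ref{thm}. If (B) is known only at $\theta$, nearby processes may explode, and we set $f(X_\xi(T))=0$ on paths that have exploded by time $T$. For $h\ne0$, let $\rho_h$ be the first time at which $|h|\,w(X_{\theta+h}(t))^m>1$.

\begin{proposition}\label{prop}
Assume (A), and assume (B) for $\xi=\theta$ only. Let $f$ have polynomial growth, and suppose that $f(X_\xi(T))$ is integrable for $\xi$ near $\theta$. Then the derivative exists and is given by \eqref{formula} if and only if
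\begin{equation}\label{tail}
\E_{x_0}\big(f(X_{\theta+h}(T));\ \rho_h\le T\big)=o(h).
\end{equation}
This holds whenever $\sup_{\xi\in\Theta}\E_{x_0}|f(X_\xi(T))|^{1+\eta}<\infty$ for some $\eta>0$, and in particular for every bounded $f$.
\end{proposition}

\section{Examples}\label{sec:ex}

\subsection{A birth-death process}

Let one species be produced at rate $\kappa$ and degraded at rate $\theta x$, with $\theta>0$, $x_0=0$ and $f(x)=x$. Condition \ref{cond} holds with $\delta=0$. Here $\Psi_\theta(x,f,t)=xe^{-\theta t}+\frac\kappa\theta(1-e^{-\theta t})$, so \eqref{formula} reads
\[
S_\theta(f,T)=-\int_0^T\frac\kappa\theta(1-e^{-\theta t})e^{-\theta(T-t)}dt=-\frac\kappa\theta\Big(\frac{1-e^{-\theta T}}\theta-Te^{-\theta T}\Big).
\]
For $\kappa=10$ and $\theta=0.1$ this equals $-90.204$ at $T=5$ and $-264.241$ at $T=10$, in agreement with \cite{GRK}.

\subsection{A pure birth process with explosive perturbations}\label{ex:explode}

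Take $d=K=1$, $\zeta_1=1$, $\lambda_1(x,\xi)=1+\xi^2x^2$, $x_0=0$ and $f(x)=x$. At $\theta=0$ the conditions of \cite{GK}, read literally, are satisfied. Nevertheless $\Psi_\xi(0,f,T)=\infty$ for every $\xi\ne0$, even though exploded paths contribute nothing.

To see this, let $e_j$ be the holding time in state $j$, which is exponential with rate $a_j=1+\xi^2j^2$. The probability $\pi=\P(\sum_{j\ge1}e_j\le T/2)$ is positive. Indeed, $\sum1/a_j<\infty$, so some tail of the series is at most $T/4$ with positive probability. Independently, the same holds for the sum of the finitely many remaining terms.

The density of $e_0$ is at least $e^{-T}$ on $[0,T]$. So when $1/a_n\le T/2$, state $n$ is entered during $[T-1/a_n,T]$ with probability at least $\pi e^{-T}/a_n$. Independently, $e_n>1/a_n$ with probability $e^{-1}$. Therefore $\P(X_\xi(T)=n)\ge\pi e^{-T-1}/a_n$ for large $n$, and the claim follows because $\sum n/a_n=\infty$.

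\section{Conclusions and future work}\label{sec:conc}

The integral formula of \cite{GRK} follows from one comparison inequality, used first for the moments and then for the first-order expansion. The tau-leap error bound of \cite{GRK} takes the formula as its input, so it too no longer depends on the coupling analysis. It would be natural to add further correctors and look for equally short proofs of higher-order formulas such as that of \cite{BGK2}.

\appendix
\section{Appendix: Proofs of the main results}

We use Dynkin's formula only in the following form. Let $Y$ be a finite-state chain with generator $Q$ and initial state $y$, let $\sigma$ be a bounded stopping time, and let $F$ be $C^1$ in time. Then
\[
\E\big(F(\sigma,Y(\sigma))\big)=F(0,y)+\E\int_0^\sigma(\partial_rF+QF)(r,Y(r))\,dr .
\]

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $\tau_n$ be the first time at which $w(X_\xi)>n$. The process stopped at $\tau_n$ is a finite-state chain. Dynkin's formula with $F(r,\cdot)=V(t-r,\cdot)$ has a nonpositive integrand, so
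\begin{equation}\label{stopped}
\E_x\big(V(t-t\wedge\tau_n,\,X_\xi(t\wedge\tau_n))\big)\le V(t,x).
\end{equation}
By \eqref{lyap} this applies to $V=e^{c_pt}w^p$, for any $t\ge0$, and gives
\begin{equation}\label{exit}
\P_x(\tau_n\le t)\le e^{c_pt}w(x)^pn^{-p}.
\end{equation}
Thus $\tau_n\to\infty$ almost surely. Since the rates are bounded on finite sets, there is no explosion. For general $V$, the random variable in \eqref{stopped} equals $V(0,X_\xi(t))$ for all large $n$. As $V$ is bounded below, Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:back}]
Polynomial growth follows from \eqref{moments}. Fix $x$ and put $a=\sum_k\lambda_k(x,\theta)$. Conditioning on the time and type of the first reaction gives
\[
v(t,x)=e^{-at}\phi(x)+\int_0^te^{-a(t-r)}\Big(g(r,x)+\sum_{k=1}^K\lambda_k(x,\theta)\,v(r,x+\zeta_k)\Big)dr .
\]
The integrand is bounded, so $v(\cdot,x)$ is continuous. This holds for every $x$, so the integrand is continuous. Differentiating in $t$ gives $\partial_tv=\A_\theta v+g$.
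\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Define
\[
u(t,x)=\Psi_\theta(x,f,t),\qquad s(t,x)=\E_x\int_0^t\B u(t-r,X_\theta(r))\,dr ,
\]
so that $s(T,x_0)$ is the right side of \eqref{formula}. Apply Lemma \ref{lem:back} with $(\phi,g)=(f,0)$, and then with $(\phi,g)=(0,\B u)$. It shows that $u$ and $s$ have polynomial growth, are $C^1$ in $t$, and satisfy
\[
\partial_tu=\A_\theta u,\qquad\partial_ts=\A_\theta s+\B u .
\]
Fix $h\ne0$ with $\theta+h\in\Theta$ and put $v=u+hs$. Then $v(0,\cdot)=f$ and $\partial_tv=\A_\theta v+h\B u$. Hence
\begin{equation}\label{residual}
\A_{\theta+h}v-\partial_tv=(\A_{\theta+h}-\A_\theta-h\B)v+h^2\,\B s .
\end{equation}
By (A), the first term on the right is at most $|h|\delta(h)w^m\sum_k(|\Delta_{\zeta_k}u|+|\Delta_{\zeta_k}s|)$ in absolute value. Polynomial growth therefore provides $C>0$ and $q\ge2$, independent of $h$, such that
\[
|v|\le Cw^{q-1}\qquad\text{and}\qquad|\A_{\theta+h}v-\partial_tv|\le\varepsilon w^q,\qquad\text{where }\varepsilon=C|h|\big(\delta(h)+|h|\big)>0 .
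\]

Now consider the two functions
\[
V_\pm=\varepsilon e^{(c_q+1)t}w^q\pm v .
\]
They are bounded below, because $V_\pm\ge\varepsilon w^q-Cw^{q-1}$. By \eqref{lyap},
\[
\partial_tV_\pm-\A_{\theta+h}V_\pm\ \ge\ \varepsilon e^{(c_q+1)t}w^q-\varepsilon w^q\ \ge\ 0 .
\]
Also $V_\pm(0,\cdot)\ge\pm f$, and $f(X_{\theta+h}(T))$ is integrable by \eqref{moments}. Lemma \ref{lem:comp} with $\xi=\theta+h$ thus gives $\pm\Psi_{\theta+h}(x_0,f,T)\le V_\pm(T,x_0)$. Taken together, these two inequalities say that
\[
\big|\Psi_{\theta+h}(x_0,f,T)-u(T,x_0)-h\,s(T,x_0)\big|\le\varepsilon e^{(c_q+1)T}w(x_0)^q .
\]
Since $\varepsilon=o(h)$, this proves differentiability, \eqref{formula} and \eqref{remainder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We switch the perturbation off at large states. Put
\[
\tilde\lambda_k(x,\theta+h)=\begin{cases}\lambda_k(x,\theta+h)&\text{if }|h|w(x)^m\le1,\\ \lambda_k(x,\theta)&\text{otherwise.}\end{cases}
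\]
By (A) we have $|\tilde\lambda_k(x,\theta+h)-\lambda_k(x,\theta)|\le L+1$. So $\tilde\lambda$ satisfies (B) on all of $\Theta$, with constant $L+K(L+1)$. Where $|h|w^m>1$, the remainder in (A) for $\tilde\lambda$ is $|h\,\partial\lambda_k|\le Lh^2w^{2m}$. So $\tilde\lambda$ satisfies (A) with the same $\partial\lambda_k$, with $2m$ in place of $m$, and with $\delta(h)+L|h|$ in place of $\delta(h)$. Theorem \ref{thm} therefore applies to the modified processes $\tilde X_\xi$. Since $\tilde X_\theta=X_\theta$, the right side of \eqref{formula} is unchanged.

The rates of $X_{\theta+h}$ and $\tilde X_{\theta+h}$ agree on the finite set $\{|h|w^m\le1\}$. Hence the two processes have the same law up to their exit times $\rho_h$ and $\tilde\rho_h$ from this set. Applying \eqref{exit} to $\tilde X_{\theta+h}$ with $n=|h|^{-1/m}$ gives
\begin{equation}\label{rare}
\P_{x_0}(\rho_h\le T)=\P_{x_0}(\tilde\rho_h\le T)=O(|h|^N)\qquad\text{for every }N .
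\end{equation}
By \eqref{moments} and the Cauchy--Schwarz inequality, $\E_{x_0}(f(\tilde X_{\theta+h}(T));\,\tilde\rho_h\le T)=O(h^2)$. Consequently
\[
\Psi_{\theta+h}(x_0,f,T)=\E_{x_0}\big(f(\tilde X_{\theta+h}(T))\big)+\E_{x_0}\big(f(X_{\theta+h}(T));\ \rho_h\le T\big)+O(h^2).
\]
The first term on the right has the expansion given by Theorem \ref{thm}, which proves the equivalence. The last assertion follows from \eqref{rare} and H\"older's inequality.
\end{proof}

\end{document}
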